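\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\xin}{x_{\mathrm{in}}}
\newcommand{\yin}{y_{\mathrm{in}}}
\newcommand{\ein}{\eta_{\mathrm{in}}}
\newcommand{\xf}{x_{\mathrm{fin}}}
\newcommand{\yf}{y_{\mathrm{fin}}}
\newcommand{\Kf}{K_{\mathrm{fin}}}
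\newcommand{\ys}{y^\star}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Passage through a fold with noise of arbitrary intensity\\ on the slow variable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the normal form of a dynamic saddle--node bifurcation whose slow variable is
driven by white noise of intensity $\sigma$. Bergeot, Berglund and Zogheib expanded, to order
$\sigma^2$, a truncated mean and variance of the slow variable at the exit from the fold. We
remove the truncation and cover all noise intensities. We prove that the mean exceeds its
deterministic value for every $\sigma>0$. For small $\sigma$, we expand all moments to any order
in $\sigma^2$, uniformly as the entry and exit sections move to infinity. The limiting exit law is
identified exactly, for each $\sigma$, through the ground state energy of a Schr\"odinger
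operator whose potential is a Brownian motion with drift. This yields asymptotics of the mean and
variance that are uniform in $\sigma\in(0,\infty)$. The shift of the mean crosses over from
$\frac38\sigma^2$ to a constant times $\sigma^{4/5}$. At fixed noise intensity, the classical
delay $\eps^{2/3}$ of the slow--fast system is thus replaced by $\eps^{2/5}$.
\end{abstract}

\noindent{\small 2020 \textit{Mathematics Subject Classification.} 60H10, 34F05 (primary),
34E15, 60H25 (secondary).\\
\textit{Keywords and phrases.} Fold, slow--fast system, Riccati equation, random Schr\"odinger
operator, Bessel process.}

\section{Introduction}

A slow--fast system with time scale ratio $\eps$ does not jump as soon as it reaches a fold. The
slow variable overshoots by an amount of order $\eps^{2/3}$, with a constant given by the first
zero of the Airy function~\cite{Hab}. Noise on the fast variable can make the jump happen earlier,
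see~\cite[Section~3.3]{BG}.

Motivated by nonlinear energy sinks, Bergeot, Berglund and Zogheib~\cite{BBZ} studied noise on
the slow variable, and found an effect in the opposite direction. In rescaled variables, let
$y_\tau$ be the value of the slow variable when the fast one reaches an exit section, and let $\yf$
be the same quantity without noise. Their main theorem states that for a fixed initial point and a
fixed section,
\begin{equation}\label{eq:BBZ}
 \E[y_\tau\ind_{\Omega_0}]=\yf+\tfrac12\sigma^2D+O(\sigma^3),\qquad
 \Var[y_\tau\ind_{\Omega_0}]=\sigma^2V+O(\sigma^3).
\end{equation}
Here $D$ and $V$ are explicit, and $\Omega_0$ is the event that the slow variable stays in a tube
around the deterministic solution. They show that $D>0$ when the initial point lies on the slow
solution and the section is sent to infinity. Their simulations suggest that the indicator is not
needed, and that the shift remains positive for larger $\sigma$. They also expect~\eqref{eq:BBZ} to
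extend to sections whose distance from the fold diverges as $\eps\to0$. Later, Wu~\cite{Wu} proved
concentration estimates for general systems with noise on the slow variable. These assume uniform
normal hyperbolicity, and so exclude the fold.

We settle these three questions, and determine the effect of the noise at every intensity.
Theorem~\ref{thm:sign} states that $\E[y_\tau]>\yf$ for all $\sigma>0$. Theorem~\ref{thm:weak}
replaces~\eqref{eq:BBZ} by a complete expansion, which has no indicator and is uniform in the
sections. Our main result, Theorem~\ref{thm:main}, identifies the exit law for distant sections,
and gives the asymptotics of its mean and variance uniformly over $\sigma\in(0,\infty)$. Large values of
$\sigma$ matter here, since any fixed noise intensity in the original system leads to
$\sigma\to\infty$ as $\eps\to0$.

Several of our tools are classical. The use of convexity to compare means of diffusions is in the
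spirit of Hajek~\cite{Haj}. Small-noise series built along orbits that exit transversally are well
known, see for instance~\cite{FJ}. The work in Theorem~\ref{thm:weak} lies in making such a series
uniform. The link between Riccati equations and random Schr\"odinger operators is used
in~\cite{Hal,RRV} for white-noise potentials, which correspond to noise on the fast variable. For
strong noise we rely on the path decompositions of Williams~\cite{Wil}.

Section~\ref{sec:results} states and discusses the results, and Section~\ref{sec:structure}
outlines their proofs. These occupy Sections~\ref{sec:apriori} to~\ref{sec:combine}.
Appendix~\ref{app} lists the facts on Airy functions and Bessel processes that we use.

\section{Results}\label{sec:results}

\subsection{Set-up}

We follow the notation of~\cite{BBZ}. The original system is
\begin{equation}\label{eq:original}
 \mathrm d\bar x=\eps^{-1}(\bar y+\bar x^2)\dd\bar t,\qquad
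 \mathrm d\bar y=\mathrm d\bar t+\bar\sigma\dd\overline W_{\bar t}.
\end{equation}
Setting $\bar x=\eps^{1/3}x$, $\bar y=\eps^{2/3}y$ and $\bar t=\eps^{2/3}t$ turns it into
\begin{equation}\label{eq:sde}
 \mathrm dx_t=(y_t+x_t^2)\dd t,\qquad \mathrm dy_t=\mathrm dt+\sigma\dd W_t,
 \qquad \sigma=\eps^{-1/3}\bar\sigma,
\end{equation}
where $W_t=\eps^{-1/3}\overline W_{\eps^{2/3}t}$ is a standard Brownian motion.\footnote{The arXiv
version of~\cite{BBZ} has $\sigma=\eps^{1/3}\bar\sigma$. The sign of this exponent plays no role
in results on the rescaled system.} We abbreviate
\[
 r=y+x^2,\qquad \nu=\tfrac12\sigma^2 .
\]
Given an initial point $(\xin,\yin)$ and $\xf\in(\xin,\infty]$, let $\tau$ be the first time $x_t$
reaches $\xf$. For $\xf=\infty$, this is the explosion time.

Let $T(x,y)$ be the value of $\tau$ for $\sigma=0$ and initial point $(x,y)$, and put
\[
 \Phi(x,y)=y+T(x,y),\qquad \yf=\Phi(\xin,\yin).
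\]
The integral of a function $g$ along the deterministic orbit issued from $(x,y)$ is written
\[
 (\cJ g)(x,y)=\int_0^{T(x,y)}g\bigl(x^{\det}(t),y+t\bigr)\dd t .
\]
The coefficients in~\eqref{eq:BBZ} are $D=\cJ(\partial_{yy}\Phi)$ and
$V=\cJ\bigl((\partial_y\Phi)^2\bigr)$, evaluated at $(\xin,\yin)$.

The \emph{slow solution} is the orbit $x=\Ai'(-y)/\Ai(-y)$. It explodes at $\ys=2.338\ldots$,
where $-\ys$ is the largest zero of $\Ai$. By~\cite[Proposition~2.2]{BBZ}, for initial points on
this orbit,
\begin{equation}\label{eq:DVlimit}
 \lim_{\yin\to-\infty}\lim_{\xf\to\infty}D=\tfrac34,\qquad
 \lim_{\yin\to-\infty}\lim_{\xf\to\infty}V=\tfrac12\ys .
\end{equation}
This deterministic computation is the only result of~\cite{BBZ} that enters our proofs.

\subsection{Main results}

The first result requires no small parameter.

\begin{theorem}\label{thm:sign}
Assume $\yin+\xin^2\ge0$ and $\xin<\xf\le\infty$. Then $D>0$. For every $\sigma>0$, the variable
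$y_\tau$ has moments of all orders, and
\[
 \E[y_\tau]>\yf .
\]
\end{theorem}

The second result describes weak noise.

\begin{theorem}\label{thm:weak}
Fix $a>0$, $b\ge1$, an integer $n\ge0$ and a polynomial $f$. Set $u_0=f\circ\Phi$ and
$u_{k+1}=\cJ(\partial_{yy}u_k)$. There are constants $C,\kappa>0$ such that for all
\[
 0<\sigma\le1,\qquad \xin\le0,\qquad \yin\le b,\qquad a\le\xf\le\infty,
\]
one has $|u_k(\xin,\yin)|\le C$ for $k\le n$, and
\begin{equation}\label{eq:expansion}
 \Bigl|\E[f(y_\tau)]-\sum_{k=0}^n\nu^ku_k(\xin,\yin)\Bigr|\le C\sigma^{2n+2}.
\end{equation}
In particular, uniformly in this range,
\begin{equation}\label{eq:meanvar}
 \E[y_\tau]=\yf+\tfrac12\sigma^2D+O(\sigma^4),\qquad \Var[y_\tau]=\sigma^2V+O(\sigma^4).
\end{equation}
Moreover, $\PP\{|y_\tau-\yf|>h\}\le Ce^{-\kappa h^2/\sigma^2}$ for $0<h\le1$.
\end{theorem}

For a continuous function $U$ on an open interval $J$, define the ground state energy
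\[
 \lambda(U;J)=\inf\Bigl\{\int_J\bigl(\varphi'^2+U\varphi^2\bigr)\dd s:\
 \varphi\in C_c^\infty(J),\ \int_J\varphi^2\dd s=1\Bigr\}.
\]
Let $(R_s)_{s\ge0}$ and $(R_{-s})_{s\ge0}$ be independent three-dimensional Bessel processes
started at $0$. We set
\[
 \Lambda_\sigma=\lambda\bigl(s+\sigma W_s;(0,\infty)\bigr),\qquad c_\star=\E[\lambda(R;\R)],
\]
and
\[
 M(\sigma)=\E[\Lambda_\sigma]+\tfrac12\sigma^2-\ys,\qquad
 S(\sigma)=\Var[\Lambda_\sigma]-\tfrac14\sigma^4 .
\]
The main theorem concerns sections that are far from the fold on its natural scale:
\begin{equation}\label{eq:far}
 \xin\le0,\qquad \frac{\yin}{\ell^2}\to-\infty,\qquad \frac{\xf}{\ell}\to\infty,
 \qquad\text{where }\ell=\max\{1,\sigma^{2/5}\}.
\end{equation}
The value $\xf=\infty$ is allowed.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item For fixed $\sigma>0$, in the limit~\eqref{eq:far}, $y_\tau$ converges in law and with all
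its moments to a random variable $\Upsilon_\sigma$. Its law is characterised by
\begin{equation}\label{eq:law}
 \Upsilon_\sigma-\tfrac12\sigma^2\cE\overset{\mathrm{law}}{=}\Lambda_\sigma,
\end{equation}
where $\cE$ is a standard exponential variable independent of $\Upsilon_\sigma$.

\item The functions $M$ and $S$ are continuous and strictly positive on $(0,\infty)$, and
\[
 c_\star\sigma^{4/5}-\ys\le M(\sigma)\le\tfrac12\sigma^2 .
\]
One has $c_\star\in(0,\infty)$, and there is a constant $v_\star\in(0,\infty)$ such that
\begin{align}
 M(\sigma)&=\tfrac38\sigma^2+O(\sigma^4), & S(\sigma)&=\tfrac12\ys\sigma^2+O(\sigma^4)
 &&\text{as }\sigma\to0,\label{eq:small}\\
 M(\sigma)&\sim c_\star\sigma^{4/5}, & S(\sigma)&\sim v_\star\sigma^{8/5}
 &&\text{as }\sigma\to\infty.\label{eq:large}
\end{align}
Furthermore, $M$ is strictly increasing near $0$ and near $\infty$.

\item In the limit~\eqref{eq:far}, uniformly in $\sigma\in(0,\infty)$,
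\begin{equation}\label{eq:uniform}
 \E[y_\tau]-\yf=M(\sigma)\bigl(1+o(1)\bigr),\qquad
 \Var[y_\tau]=S(\sigma)\bigl(1+o(1)\bigr).
\end{equation}
\end{enumerate}
\end{theorem}

\subsection{Discussion}

Consider the original system~\eqref{eq:original} with fixed $\bar x_{\mathrm{in}}\le0$,
$\bar y_{\mathrm{in}}<0$ and $\bar x_{\mathrm{fin}}>0$. Since
$\eps^{1/3}\ell=\max\{\eps^{1/3},\eps^{1/5}\bar\sigma^{2/5}\}$, condition~\eqref{eq:far} holds as
$\eps\to0$, uniformly in $0<\bar\sigma\le1$. The shift of the mean is therefore equivalent to
$\eps^{2/3}M(\eps^{-1/3}\bar\sigma)$, and the variance to $\eps^{4/3}S(\eps^{-1/3}\bar\sigma)$. There
is a crossover at $\bar\sigma=\eps^{1/3}$:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cc}
 &\text{shift of the mean}&\text{variance}\\ \hline
 \bar\sigma\ll\eps^{1/3}&\frac38\bar\sigma^2&\frac12\ys\eps^{2/3}\bar\sigma^2\\
 \bar\sigma\gg\eps^{1/3}&c_\star\eps^{2/5}\bar\sigma^{4/5}&v_\star\eps^{4/5}\bar\sigma^{8/5}
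\end{array}
\]
In the second regime, the shift is comparable to the standard deviation, and much larger than the
deterministic delay $\ys\eps^{2/3}$.

Identity~\eqref{eq:law} exhibits two competing effects. The exponential variable raises the mean
by $\frac12\sigma^2$, while the disorder lowers the mean ground state energy. For weak noise this
reads $\frac38=\frac12-\frac18$. For strong noise the two effects cancel to leading order, so the
sign of $M$ is not apparent from~\eqref{eq:law}. Theorem~\ref{thm:weak} also shows that, in its
range, the term of order $\sigma^3$ envisaged in~\cite[Section~2.4]{BBZ} is absent.

We have not proved that $M$ is increasing at intermediate values of $\sigma$, and we have no
closed form for $c_\star$ or $v_\star$. As in~\cite{BBZ}, all results concern the normal form.

\section{Structure of the proofs}\label{sec:structure}

We work with the generator $\cL=r\partial_x+\partial_y+\nu\partial_{yy}$, and with the linear
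equation behind the Riccati equation.
\begin{itemize}
\item Section~\ref{sec:apriori} bounds the moments of $y_\tau$ on their natural scale, uniformly
in $\sigma$. This is what allows us to drop the indicator.
\item Section~\ref{sec:sign} proves Theorem~\ref{thm:sign}. The map $\Phi$ is convex in $y$ above
the critical manifold $\{r=0\}$. Extending it below as a function of $x$ alone produces a
submartingale for every $\sigma$.
\item Section~\ref{sec:weak} proves Theorem~\ref{thm:weak}, using a first integral of the
deterministic flow as a coordinate.
\item Section~\ref{sec:limit} constructs $\Upsilon_\sigma$, obtains~\eqref{eq:law} by time
reversal, and identifies $c_\star$.
\item Section~\ref{sec:combine} completes the proof of Theorem~\ref{thm:main}.
\end{itemize}

\section{A priori bounds}\label{sec:apriori}

It is useful to allow a general drift, $\mathrm dy_t=\mu\dd t+\sigma\dd W_t$ with $\mu\ge0$. We call
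this the system $(\mu,\sigma)$. For $k>0$,
\begin{equation}\label{eq:scaling}
 (x,y,t)\mapsto(kx,k^2y,t/k)\quad\text{maps the system }(\mu,\sigma)\text{ to }
 (k^3\mu,k^{5/2}\sigma).
\end{equation}
In particular, \eqref{eq:sde} is equivalent to the system $(\sigma^{-6/5},1)$, with $y$ divided
by $\sigma^{4/5}$.

The following facts hold for $\dot x=y_t+x^2$ with any continuous path $y$.
\begin{itemize}
\item[(R1)] One has $x=-\dot\psi/\psi$, where $\ddot\psi=-y_t\psi$, $\psi(0)=1$ and
$\dot\psi(0)=-x_0$. The explosion time is the first zero of $\psi$. This zero is simple, so when it
is finite, it depends continuously on $x_0$ and on $y$, for locally uniform convergence.
\item[(R2)] If $y_t\ge1$, then $\frac{\mathrm d}{\mathrm dt}\arctan x_t\ge1$. Hence no solution
survives a time interval of length $\pi$ on which $y\ge1$. In particular,
$y\le\Phi(x,y)\le\max\{y,1\}+\pi$.
\item[(R3)] A solution with $x\le0$ keeps this property as long as $y\le0$. The difference
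$d=x-\tilde x\ge0$ of two such solutions satisfies $\dot d=(2x-d)d\le-d^2$, so $d\le1/L$ after a
time $L$.
\end{itemize}
Comparing with the slow solution by (R3), and then using (R1), we see that $\yf\to\ys$ in the
limit~\eqref{eq:far}.

\begin{lemma}\label{lem:moments}
\leavevmode
\begin{enumerate}
\item For~\eqref{eq:sde}, with any $\sigma$ and any data, $\tau$ and $\sup_{t\le\tau}|y_t|$ have
moments of all orders.
\item Let $\max\{\mu,\sigma\}=1$, $\xin\le0<\xf$ and $\yin\le b$, where $b\ge1$. Then
$\tau<\infty$ almost surely, and $\E|y_\tau|^p\le C(p,b)$ for every $p\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (R2), $\tau>t+\pi$ implies $\sigma\sup_{s\le t+\pi}|W_s|>\yin+t-1$. Thus $\tau$ has an
exponential tail, and the Burkholder--Davis--Gundy (BDG) inequality gives the first claim. The
bounds are uniform for $\sigma\le1$ and $0\le\yin\le b$.

For the second claim we may assume $\yin\in[0,b]$, by (R3) and the strong Markov property at the
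first zero of $y$. This settles the case $\mu=1$. Let now $\sigma=1$ and $\mu\in[0,1]$. Put
\[
 t_0=1+\pi,\qquad Q=\{x\le0,\ y<0\},\qquad Q'=\{x>0,\ y<0\}.
\]
We follow the process up to explosion, and distinguish three kinds of starting points.

From $\{y\ge0\}$, explosion occurs within time $t_0$ with probability at least
$p_1=\PP\{W\ge1\text{ on }[1,t_0]\}>0$. As $y$ visits $[0,\infty)$ at arbitrarily large times, it
follows that $\tau<\infty$.

From $Q$, the process stays in $Q$ until $y$ vanishes.

From $Q'$, let $\Gamma$ be the set of driving paths $w$ for which the solution exists and stays in
$Q'$ on $[0,t_0]$. Let $w\in\Gamma$, and let $\tilde x$ be driven by $\tilde w_t=w_t+t$. Then
$d=\tilde x-x\ge0$ satisfies $\dot d=t+2xd+d^2\ge t+d^2$, so it explodes before time $t_0$. Hence
$\tilde w\notin\Gamma$. By the Cameron--Martin formula and the Cauchy--Schwarz inequality,
\[
 \PP(\Gamma)\le\E\bigl[\ind_{\Gamma^c}\,e^{W_{t_0}-t_0/2}\bigr]\le e^{t_0/2}\,\PP(\Gamma^c)^{1/2}.
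\]
Therefore $\PP(\Gamma^c)\ge p_2=e^{-t_0}/4$.

From any point, the process thus explodes after spending a time at most $2t_0$ outside $Q$, with
probability at least $p_1p_2$. By the strong Markov property,
$\Theta=\int_0^\tau\ind_{Q^c}(x_t,y_t)\dd t$ satisfies $\PP\{\Theta>2jt_0\}\le(1-p_1p_2)^j$ for all
integers $j\ge0$.

Let $g$ be the supremum of the times before $\tau$ spent in $Q$, with $g=0$ if there are none. By
(R3), $y_g\in\{0,\yin\}$. Put $N_t=\int_0^{t\wedge\tau}\ind_{Q^c}\dd W$. The quadratic variation of
$W-N$ is constant on $[g,\tau]$, hence so is $W-N$. Consequently
\[
 |y_\tau|\le b+\Theta+2\sup_t|N_t| .
\]
Since $\langle N\rangle_\infty=\Theta$, the BDG inequality concludes the proof.
\end{proof}

We will also use the Green function of Brownian motion with drift. For~\eqref{eq:sde} and $g\ge0$,
\begin{equation}\label{eq:green}
 \E\int_0^\infty g(y_t)\dd t=\int_\R g(y)\min\{1,e^{(y-\yin)/\nu}\}\dd y\le\|g\|_{L^1}.
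\end{equation}

\section{Sign of the shift}\label{sec:sign}

\subsection{Convexity of the deterministic map}

Without noise, $\ddot x=\dot r=1+2xr$. An orbit that starts in $\{r\ge0\}$ therefore has $r>0$ at
all later times. Also, $r$ can only vanish at a strict minimum of $x$, so an orbit coming from the
left meets a finite section transversally. By the implicit function theorem, applied to $\psi$ if
$\xf=\infty$, the map $\Phi$ is smooth on $\{x<\xf\}$. It is constant along orbits, and increasing
$x$ shortens the travel time. Thus
\begin{equation}\label{eq:first}
 r\,\partial_x\Phi+\partial_y\Phi=0,\qquad \partial_x\Phi\le0 .
\end{equation}

\begin{lemma}\label{lem:convex}
One has $\partial_{yy}\Phi>0$ on $\{r>0,\ x<\xf\}$.
\end{lemma}

\begin{proof}
The forward orbit of $(x,y)$ is the graph of a function $Y(\xi)$, with $Y(x)=y$ and
$Y'=1/\varrho$, where $\varrho=Y+\xi^2>0$. The derivatives $Y_1=\partial_yY$ and
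$Y_2=\partial_{yy}Y$ solve
\[
 Y_1'=-\frac{Y_1}{\varrho^2},\qquad Y_2'=-\frac{Y_2}{\varrho^2}+\frac{2Y_1^2}{\varrho^3},
 \qquad Y_1(x)=1,\quad Y_2(x)=0 .
\]
Hence
\[
 Y_1(\xi)=\exp\Bigl(-\int_x^\xi\varrho^{-2}\Bigr),\qquad
 \partial_{yy}\Phi=2Y_1(\xf)\int_x^{\xf}Y_1\varrho^{-3}\dd\xi>0 .
\]
The formulas extend to $\xf=\infty$, because the integrals converge locally uniformly in $(x,y)$.
\end{proof}

\subsection{A submartingale}

\begin{proof}[Proof of Theorem~\ref{thm:sign}]
Lemma~\ref{lem:convex} gives $D>0$, and Lemma~\ref{lem:moments} gives the moments. On $\{x<\xf\}$,
define
\[
 v(x,y)=\Phi\bigl(x,\max\{y,-x^2\}\bigr).
\]
By~\eqref{eq:first}, $\partial_y\Phi$ vanishes on $\{r=0\}$. Therefore $v$ is $C^1$, with a locally
Lipschitz gradient, and
\[
 \cL v=\begin{cases}\nu\,\partial_{yy}\Phi>0&\text{if }r>0,\\
 r\,(\partial_x\Phi)(x,-x^2)\ge0&\text{if }r<0.\end{cases}
\]
Since $\mathrm d\langle r\rangle_t=\sigma^2\dd t$, the process spends zero time on $\{r=0\}$.
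Mollifying $v$ then shows that It\^o's formula applies to $v(x_t,y_t)$ on $[0,\tau)$.

We claim that $v(x_t,y_t)\to y_\tau$ as $t\uparrow\tau$. If $\xf=\infty$, this holds because
$T(x,y)\le2/x$ for bounded $y$ and large $x$. If $\xf<\infty$, then $r_\tau\ge0$, so
$\max\{y_t,-x_t^2\}\to y_\tau$. Moreover, a deterministic orbit issued from $\{r\ge0\}$ satisfies
$\dot x(t)\ge(1-e^{-2kt})/(2k)$ as long as $|x|\le k$. Hence $T(x,y)\to0$ as $x\uparrow\xf$,
uniformly on $\{r\ge0\}$. The claim follows.

By (R2), $|v|\le|y|+1+\pi$. Localisation, Lemma~\ref{lem:moments}, and dominated and monotone
convergence now give
\begin{equation}\label{eq:gain}
 \E[y_\tau]-v(\xin,\yin)\ge G(\xin,\yin):=
 \nu\,\E\int_0^\tau\bigl(\ind_{\{r>0\}}\partial_{yy}\Phi\bigr)(x_t,y_t)\dd t .
\end{equation}
To reach $\xf$, the path must spend a positive time in $\{r>0\}$, so $G>0$ everywhere. Finally,
$v(\xin,\yin)=\yf$ when $\yin+\xin^2\ge0$.
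\end{proof}

\begin{corollary}\label{cor:gain}
For fixed $\sigma>0$ and $\xf=\infty$, the infimum of $G$ over $\{x\le0,\ y\le0\}$ is positive.
\end{corollary}

\begin{proof}
By Fatou's lemma, $G$ is lower semicontinuous, so it is bounded away from $0$ on compact sets. Let
$\tau'$ be the hitting time of $\{x=1\}$. The strong Markov property gives
$G(\xin,\yin)\ge\E[G(1,y_{\tau'})]$. The laws of $y_{\tau'}$ form a tight family, by
Lemma~\ref{lem:moments} and~\eqref{eq:scaling}.
\end{proof}

\section{Analysis of weak noise}\label{sec:weak}

In this section the data are as in Theorem~\ref{thm:weak}. Constants never depend on $\xin$,
$\yin$, $\xf$ or $\sigma$.

\subsection{Change of variables}

Let $\eta(x,y)$ be the height at which the deterministic orbit through $(x,y)$ explodes. Write
$A(y)=\Ai(-y)$ and $B(y)=\Bi(-y)$, and let primes denote derivatives in $y$. The function
\[
 \phi(y;\eta)=\pi\bigl[A(\eta)B(y)-B(\eta)A(y)\bigr]
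\]
solves $\phi''=-y\phi$, with $\phi=0$, $\phi'=-1$ and $\partial_\eta\phi=1$ at $y=\eta$. By (R1),
$x=-\phi'/\phi$. The Wronskian $\phi\,\partial_\eta\phi'-\phi'\partial_\eta\phi$ equals $1$, so
$\partial_\eta x=-\phi^{-2}$. Together with~\eqref{eq:first}, this gives
\begin{equation}\label{eq:eta}
 \partial_x\eta=-\phi^2<0,\qquad \partial_y\eta=r\phi^2=\phi'^2+y\phi^2=:c(\eta,y).
\end{equation}
In the coordinates $(\eta,y)$, the $y$-derivative at fixed $x$ and the generator become
\[
 \cD=\partial_y+c\,\partial_\eta,\qquad \cL=\partial_y+\nu\cD^2 .
\]

The deterministic orbit of $(\xin,\yin)$ leaves $\{x\le0\}$ at a nonnegative height.
By~\eqref{eq:eta} and (R2), $\ein=\eta(\xin,\yin)$ lies in $[\eta(0,0),b+\pi]$. Choose
$\delta\in(0,1]$ with $\eta(0,0)-\delta>\eta(a,0)$, and set
\[
 I=[\eta(0,0)-\delta,\ b+\pi+1],\qquad K=\{\eta\in I\}\setminus\{x>a,\ y<0\},\qquad
 \Kf=K\cap\{x<\xf\}.
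\]
A path starting in $K$, with or without noise, stays in $K$ as long as $\eta\in I$. To see this,
consider the boundary of the removed quadrant. Where $r\ge0$ on this boundary,
\eqref{eq:eta} gives $\eta\le\eta(a,0)<\min I$. On the remaining part, $x=a$ and $\dot x<0$.

For the same reason, an orbit with $\eta\in I$ has $y>0$ on its final stretch from $x=a$ to
$x=\infty$. Let $H(\eta)$ be the height at which this stretch meets $x=\xf$. In the variable
$w=1/x\in[0,1/a]$, the stretch solves
\[
 \frac{\mathrm dy}{\mathrm dw}=-\frac1{1+yw^2},\qquad y(0)=\eta .
\]
Hence $H$ and each of its derivatives are bounded on $I$, uniformly in $\xf\in[a,\infty]$. A finite
section is always first reached with $r\ge0$, and thus on the final stretch of an orbit. It follows
that on $\{\eta\in I,\ x<\xf\}$,
\[
 \Phi=H(\eta),\qquad (\cJ g)(\eta,y)=\int_y^{H(\eta)}g(\eta,z)\dd z .
\]
It also follows that $y_\tau=H(\eta_\tau)$ if $\eta_t=\eta(x_t,y_t)$ stays in $I$ before $\tau$.
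For $\xf=\infty$, this says that $\eta_t\to y_\tau$.

The coefficients $u_0=f(H(\eta))$ and $u_{k+1}=\cJ\cD^2u_k$ are now well defined and smooth on
$I\times\R$. They satisfy
\begin{equation}\label{eq:hierarchy}
 \partial_yu_0=0,\qquad \partial_yu_{k+1}=-\cD^2u_k,\qquad u_{k+1}(\eta,H(\eta))=0 .
\end{equation}

\subsection{Bounds on the coefficients}

\begin{lemma}\label{lem:coeff}
For each $k$ there is a constant $C$ such that on $\Kf$,
\[
 |u_k|\le C,\qquad |\cD^2u_k|+c^2+|\cD c|\le Ce^{y}.
\]
\end{lemma}

\begin{proof}
Note that $y\le\max I$ on $K$. Put $y_-=\max\{-y,0\}$ and $\omega(y)=\exp(-\frac43y_-^{3/2})$.
Consider the estimates
\begin{equation}\label{eq:class}
 |\partial_y^i\partial_\eta^jg|\le C_{ij}(1+y_-)^{C_{ij}}\,\omega(y)^{1-j}\qquad\text{on }\Kf .
\end{equation}
Let $\cA$ be the class of smooth functions on $I\times\R$ that satisfy~\eqref{eq:class} for all
$i,j\ge0$. Let $\cB\supset\cA$ be the class of those that are bounded on $\Kf$ and
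satisfy~\eqref{eq:class} whenever $i+j\ge1$. Functions may depend on $\xf$, but the bounds may not.

We first show that $c\in\cA$. For large negative $y$, the relation $\phi'+x\phi=0$ reads
\[
 A(\eta)=B(\eta)\,\frac{A(y)}{B(y)}\,\frac{x+A'(y)/A(y)}{x+B'(y)/B(y)} .
\]
By~\eqref{eq:airy}, $A/B\sim\omega/2$, $A'/A\sim|y|^{1/2}$ and $B'/B\sim-|y|^{1/2}$. The last
fraction is therefore bounded for $x\le a$, and $|A(\eta)|\le C\omega(y)$ on $K$. With the notation
$c_{FG}=F'G'+yFG$, we have
\[
 c=\pi^2\bigl[B(\eta)^2c_{AA}(y)-2A(\eta)B(\eta)c_{AB}(y)+A(\eta)^2c_{BB}(y)\bigr].
\]
Up to polynomial factors, $c_{AA}$, $c_{AB}$, $c_{BB}$ and their derivatives are bounded by
$\omega$, $1$ and $\omega^{-1}$ respectively. The bound on $A(\eta)$ gives~\eqref{eq:class} for
$j=0$ and $j=1$. For $j\ge2$ it suffices to use $\omega^{-1}\le\omega^{1-j}$.

By the Leibniz rule, $\cD$ maps $\cB$ into $\cA$. Next, $\cJ$ maps $\cA$ into $\cB$. Indeed, let
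$g\in\cA$. The path of integration is a forward orbit, so it lies in $\Kf$, and $\cJ g$ is bounded.
The estimates with $i\ge1$ follow from $\partial_y\cJ g=-g$. For $j\ge1$, the derivative
$\partial_\eta^j\cJ g$ is the sum of $\cJ\partial_\eta^jg$ and of bounded terms evaluated at
$z=H(\eta)$. It satisfies~\eqref{eq:class} because $\omega^{1-j}$ is nonincreasing and at least $1$.

Since $u_0\in\cB$, induction gives $u_k\in\cB$ and $\cD^2u_k\in\cA$. Also $\cD c\in\cA$. Every
element of $\cA$ is $O(e^y)$ on $\Kf$.
\end{proof}

\subsection{Concentration and expansion}

For $0<h\le\delta$, let $\rho_h=\inf\{t<\tau:|\eta_t-\ein|\ge h\}$, with $\inf\emptyset=\infty$.
Before time $\rho_h\wedge\tau$, the process is in $\Kf$.

\begin{lemma}\label{lem:conc}
There are $C,\kappa>0$ such that $\PP\{\rho_h<\tau\}\le Ce^{-\kappa h^2/\sigma^2}$ for
$0<h\le\delta$.
\end{lemma}

\begin{proof}
Take $C_0\ge1$ with $c^2+|\cD c|\le C_0e^y$ on $\Kf$, and let $C_1=4C_0e^{\max I}$. We may assume
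$\nu\le1/(8C_1)$, since otherwise the bound is trivial. Set
\[
 \theta=\pm\frac h{2C_1},\qquad \gamma=4C_0(\theta^2+\nu),\qquad g=\theta(\eta-\ein)-\gamma e^y .
\]
On $\Kf$ we have $\gamma e^y\le C_1(\theta^2+\nu)\le\frac14$, and therefore
\[
 \nu e^{-g/\nu}\cL e^{g/\nu}=\partial_yg+\nu\cD^2g+(\cD g)^2
 \le e^y\bigl[-\gamma+C_0\nu+2C_0\theta^2+2\gamma^2e^y\bigr]\le0 .
\]
So $e^{g/\nu}$, stopped at $\rho_h\wedge\tau$, is a supermartingale with initial value at most $1$.
Using both signs of $\theta$, we obtain
\[
 \PP\{\rho_h<\tau\}\le2\exp\Bigl(-\frac{|\theta|h-C_1(\theta^2+\nu)}{\nu}\Bigr)
 =2e^{C_1}e^{-h^2/(4C_1\nu)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Let $U=\sum_{k\le n}\nu^ku_k$ and $\rho=\rho_\delta\wedge\tau$. By~\eqref{eq:hierarchy},
$\cL U=\nu^{n+1}\cD^2u_n$. It\^o's formula, Lemma~\ref{lem:coeff} and~\eqref{eq:green} yield
\[
 \bigl|\E[U(\eta_\rho,y_\rho)]-U(\ein,\yin)\bigr|\le C\nu^{n+1}\int_{-\infty}^{\max I}e^y\dd y .
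\]
On $\{\rho=\tau\}$ we have $U(\eta_\rho,y_\rho)=f(y_\tau)$. Since $U$ is bounded on $\Kf$,
Lemmas~\ref{lem:moments} and~\ref{lem:conc} give
\[
 \E\bigl|U(\eta_\rho,y_\rho)-f(y_\tau)\bigr|\le C\,\PP\{\rho<\tau\}^{1/2}=O(\nu^{n+1}).
\]
This proves~\eqref{eq:expansion}. At the initial point, $u_1=D$ for $f(y)=y$, and $u_1=2\yf D+2V$
for $f(y)=y^2$. Hence~\eqref{eq:meanvar} holds. The tail bound follows from Lemma~\ref{lem:conc},
because $|y_\tau-\yf|=|H(\eta_\tau)-H(\ein)|\le Ch$ unless $\rho_h<\tau$.
\end{proof}

\section{The limit law}\label{sec:limit}

\subsection{Existence of the limit}

We use the system $(\mu,1)$, in which $\mu=0$ corresponds to $\sigma=\infty$. The Bessel processes
with drift $R^\mu$, and their properties (B1) to (B3), are described in Appendix~\ref{app}.

\begin{proposition}\label{prop:limit}
There are random variables $Z_\mu$, $\mu\ge0$, with the following property. Let $\mu_n\to\mu$,
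$\xin^n\le0$, $\yin^n\to-\infty$ and $\xf^n\to\infty$. Then the exit height $y_\tau$ of the system
$(\mu_n,1)$ converges to $Z_\mu$, in law and with all its moments. The moments of $Z_\mu$ are
continuous on $[0,\infty)$, and $\Var[Z_\mu]>0$.
\end{proposition}

\begin{proof}
Couple the $R^\mu$ as in (B1), independently of $W$, and define
\[
 y^\mu_t=\mu t+W_t\quad(t\ge0),\qquad y^\mu_t=-R^\mu_{-t}\quad(t\le0).
\]
This path is continuous in $\mu$, locally uniformly in $t$. In the $n$th system, shift time so that
$y$ first vanishes at $t=0$. By (B2), its slow variable can be realised as $y^{\mu_n}$ on
$[-L_n,\infty)$, where $L_n$ is the last passage time of $R^{\mu_n}$ at $|\yin^n|$. By (B1),
$L_n\to\infty$.

Let $\xi^\mu_L$ be the value at time $0$ of the solution of $\dot x=y^\mu_t+x^2$ with $x_{-L}=0$. By
(R3), $\xi^\mu_L$ converges as $L\to\infty$, uniformly in $\mu$. The limit $\xi^\mu\le0$ is thus
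continuous in $\mu$. Again by (R3), the $n$th system satisfies $|x_0-\xi^{\mu_n}|\le1/L_n$, so
$x_0\to\xi^\mu$.

Let $\zeta$ be the explosion time of the solution driven by $y^\mu$ with $x_0=\xi^\mu$. It is
finite by Lemma~\ref{lem:moments}. Put $Z_\mu=y^\mu_\zeta$. By (R1), the explosion times of the
approximating systems tend to $\zeta$, and their solutions are eventually uniformly bounded on each compact
subset of $[0,\zeta)$. Hence $\tau\to\zeta$ and $y_\tau\to Z_\mu$ almost surely. The moments
converge by Lemma~\ref{lem:moments} and~\eqref{eq:scaling}. Since the sequences were arbitrary, a
diagonal argument gives continuity in $\mu$.

For the path $y_t=kt$ and $x_0\le0$, the explosion height is at least $k^{2/3}\eta(0,0)$,
by~\eqref{eq:scaling}. As Wiener measure has full support, (R1) shows that $Z_\mu$ is unbounded
above. In particular, it is not constant.
\end{proof}

By~\eqref{eq:scaling}, the convergence in part~1 of Theorem~\ref{thm:main} holds with
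\begin{equation}\label{eq:UZ}
 \Upsilon_\sigma=\sigma^{4/5}Z_\mu,\qquad \mu=\sigma^{-6/5}.
\end{equation}

\subsection{Time reversal}

\begin{proposition}\label{prop:dual}
Identity~\eqref{eq:law} holds, and it determines the law of $\Upsilon_\sigma$. In particular,
\begin{equation}\label{eq:MS}
 \E[\Upsilon_\sigma]=\ys+M(\sigma),\qquad \Var[\Upsilon_\sigma]=S(\sigma).
\end{equation}
\end{proposition}

\begin{proof}
Write $X_s=s+\sigma W_s$. Let $\Lambda^{(t)}$ be the lowest eigenvalue of $-\partial_s^2+X_s$ on
$[0,t]$, with a Dirichlet condition at $0$ and a Neumann condition at $t$. Then
\[
 \min\Bigl\{\Lambda_\sigma,\inf_{s\ge t/2}X_s\Bigr\}-\frac{\pi^2}{t^2}
 \le\Lambda^{(t)}\le\lambda\bigl(X;(0,t)\bigr).
\]
The upper bound is the variational principle. For the lower bound, let $\vartheta$ vanish on
$[0,t/2]$ and increase linearly to $\pi/2$ on $[t/2,t]$. The energies of $\varphi\cos\vartheta$ and
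$\varphi\sin\vartheta$ add up to the energy of $\varphi$ plus $\int\vartheta'^2\varphi^2$. The first
function vanishes at both ends, and the second is supported in $[t/2,t]$. This proves the bound.
Since $X_s\to\infty$, it follows that $\Lambda^{(t)}\to\Lambda_\sigma$ almost surely.

Now consider~\eqref{eq:sde} with $\xin=0$ and $\xf=\infty$. By (R1) and Sturm's oscillation
theorem, $\tau>t$ if and only if the lowest eigenvalue of $-\partial_s^2-y_s$ on $[0,t]$, with a
Neumann condition at $0$ and a Dirichlet condition at $t$, is positive. For fixed $t$, the process
$(y_t-y_{t-s})_{s\le t}$ has the law of $(X_s)_{s\le t}$. Reversing the interval therefore gives
\[
 \bigl(y_t,\ \ind_{\{\tau>t\}}\bigr)\overset{\mathrm{law}}{=}
 \bigl(\yin+X_t,\ \ind_{\{\yin+X_t<\Lambda^{(t)}\}}\bigr).
\]
Let $f\in C_c^\infty(\R)$ and $g=f'+\nu f''$. By It\^o's formula and Fubini's theorem,
\begin{equation}\label{eq:reversed}
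 \E[f(y_\tau)]-f(\yin)=\E\int_0^\infty g(\yin+X_t)\ind_{\{\yin+X_t<\Lambda^{(t)}\}}\dd t .
\end{equation}

We let $\yin\to-\infty$ in this identity. Fix $t_1,h>0$. The contribution of $[0,t_1]$ tends to
$0$. On $[t_1,\infty)$, we replace $\Lambda^{(t)}$ by $\Lambda^{(t_1)}$. By~\eqref{eq:green} and
the Markov property, $\int_0^\infty|g|(\yin+X_t)\dd t$ has second moment at most $2\|g\|_{L^1}^2$.
Likewise, the expected time that $\yin+X_t$ spends within distance $h$ of $\Lambda^{(t_1)}$ after
$t_1$ is at most $2h$. The replacement thus costs at most
\[
 2h\|g\|_\infty+\sqrt2\,\|g\|_{L^1}\,
 \PP\Bigl\{\sup_{t\ge t_1}|\Lambda^{(t)}-\Lambda^{(t_1)}|>h\Bigr\}^{1/2},
\]
uniformly in $\yin$. After the replacement, the Markov property at $t_1$ and~\eqref{eq:green} show
that the right-hand side of~\eqref{eq:reversed} tends to
\[
 \E\int_{-\infty}^{\Lambda^{(t_1)}}g(y)\dd y=\E\bigl[(f+\nu f')(\Lambda^{(t_1)})\bigr].
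\]
Letting $t_1\to\infty$ and then $h\to0$, we find
\[
 \E[f(\Upsilon_\sigma)]=\E\bigl[(f+\nu f')(\Lambda_\sigma)\bigr].
\]
By a cut-off and bounded convergence, this extends to $f(y)=e^{i\theta y}$, $\theta\in\R$. Hence
\[
 \E[e^{i\theta\Upsilon_\sigma}]=(1+i\nu\theta)\,\E[e^{i\theta\Lambda_\sigma}].
\]
Since $\E[e^{-i\theta\nu\cE}]=(1+i\nu\theta)^{-1}$, this is equivalent to~\eqref{eq:law}.
\end{proof}

\subsection{Strong noise}

\begin{proposition}\label{prop:strong}
One has $\E[Z_\mu]\ge\E[Z_0]=c_\star>0$ for all $\mu\ge0$.
\end{proposition}

\begin{proof}
Let $\mu>0$ and $X_s=\mu s+W_s$. For $\mu=\sigma^{-6/5}$, Brownian scaling shows that
$\Lambda_\sigma$ has the law of $\sigma^{4/5}\lambda(X;(0,\infty))$. By~\eqref{eq:law},
\eqref{eq:UZ} and (B3),
\[
 \E[Z_\mu]=\E\bigl[\lambda(X;(0,\infty))\bigr]+\frac1{2\mu}
 =\E\bigl[\lambda(X-\min X;(0,\infty))\bigr].
\]
Move the origin to the point where $X$ is minimal, and extend $R^\mu$ to negative times by an
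independent copy. By (B2) and (B3), the last eigenvalue has the law of
\[
 \lambda\bigl(R^\mu;(-L_\mu,\infty)\bigr),\qquad
 L_\mu=\sup\{s\ge0:R^\mu_{-s}\le\cE/(2\mu)\},
\]
with $\cE$ independent of $R^\mu$. Use the coupling (B1) on both half-lines. As $\mu\downarrow0$,
the potential decreases to $R$ locally uniformly, and $L_\mu$ increases to $\infty$. By the
definition of $\lambda$, the eigenvalue decreases to $\lambda(R;\R)$. Thus
$\E[Z_\mu]\downarrow c_\star$, and $c_\star=\E[Z_0]$ by continuity. Finally, $R\ge0$ tends to
infinity at $\pm\infty$, so $\lambda(R;\R)$ is an eigenvalue, and is strictly positive.
\end{proof}

\section{Combining the regimes}\label{sec:combine}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part~1 follows from Propositions~\ref{prop:limit} and~\ref{prop:dual}.

\medskip\noindent\emph{Part 2.}
In view of~\eqref{eq:UZ} and~\eqref{eq:MS}, Propositions~\ref{prop:limit} and~\ref{prop:strong}
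give the continuity of $M$ and $S$, the positivity of $S$, and the lower bound on $M$. They also
give~\eqref{eq:large}, with $v_\star=\Var[Z_0]$. The trial function $\Ai(s-\ys)$ shows that
$\E[\Lambda_\sigma]\le\ys$, which is the upper bound.

To see that $M>0$, take $\xf=\infty$ and $\xin=-|\yin|^{1/2}$ in~\eqref{eq:gain}. Then let
$\yin\to-\infty$, and use Corollary~\ref{cor:gain}.

By~\eqref{eq:DVlimit}, there is a sequence of data with $\xin\le0$, $\yin\to-\infty$ and
$\xf\to\infty$ along which $D\to\frac34$ and $V\to\frac12\ys$. The errors in~\eqref{eq:meanvar} are
uniform, so passing to the limit at fixed $\sigma\le1$ proves~\eqref{eq:small}.

For monotonicity, recall that if a convex or concave function is asymptotic to a power, then the
asymptotic relation may be differentiated, with one-sided derivatives. Being an infimum of affine
functions, $\Lambda_\sigma$ is concave in $\sigma$. So
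$\frac12\sigma^2-M(\sigma)=\ys-\E[\Lambda_\sigma]$ is convex, and it is asymptotic to
$\frac18\sigma^2$ at $0$. Hence $M'(\sigma)\sim\frac34\sigma$ as $\sigma\to0$. Next, put $m=\ys+M$.
By Brownian scaling,
\[
 F(k):=k^{1/3}m(k^{-1/6})=\tfrac12+\E\bigl[\inf\operatorname{spec}(-k\partial_s^2+s+W_s)\bigr],
\]
where the operator acts on $(0,\infty)$ with a Dirichlet condition. Thus $F$ is concave, and
$F(k)\sim c_\star k^{1/5}$ as $k\to0$. With $\sigma=k^{-1/6}$, this gives
\[
 \frac{\sigma m'(\sigma)}{m(\sigma)}=2-6\,\frac{kF'(k)}{F(k)}\longrightarrow\frac45
 \qquad\text{as }\sigma\to\infty .
\]
As $M$ is locally Lipschitz, it is strictly increasing near both ends.

\medskip\noindent\emph{Part 3.}
It suffices to prove~\eqref{eq:uniform} along any sequence satisfying~\eqref{eq:far} for which
$\sigma_n$ has a limit in $[0,\infty]$. Recall that $\yf\to\ys$.

Suppose that the limit lies in $(0,\infty]$. Then $\mu_n=\sigma_n^{-6/5}$ converges in
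$[0,\infty)$, and the rescaled data satisfy the assumptions of Proposition~\ref{prop:limit}. Divide
the two relations in~\eqref{eq:uniform} by $\sigma_n^{4/5}$ and $\sigma_n^{8/5}$ respectively. In
each of them, the left-hand side and the main term then have the same limit. This limit is positive
by part~2.

Suppose finally that $\sigma_n\to0$, and let $D_n,V_n$ be the coefficients of the $n$th set of
data. They do not depend on the noise. Apply~\eqref{eq:meanvar}, part~1 and~\eqref{eq:small} to the
same data, but with a fixed intensity $\sigma'\le1$. This yields
\[
 \limsup_{n\to\infty}\bigl(|D_n-\tfrac34|+|V_n-\tfrac12\ys|\bigr)\le C\sigma'^2 .
\]
Since $\sigma'$ is arbitrary, $D_n\to\frac34$ and $V_n\to\frac12\ys$. Now~\eqref{eq:meanvar}
and~\eqref{eq:small}, applied with $\sigma_n$, give~\eqref{eq:uniform}.
\end{proof}

\appendix

\section{Airy functions and Bessel processes}\label{app}

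The functions $\Ai$ and $\Bi$ solve $w''=zw$, and $\Ai\Bi'-\Ai'\Bi=1/\pi$. As $z\to+\infty$
(see~\cite{Olv}),
\begin{equation}\label{eq:airy}
 \Ai(z)\sim\frac{e^{-\frac23z^{3/2}}}{2\sqrt\pi\,z^{1/4}},\qquad
 \Bi(z)\sim\frac{e^{\frac23z^{3/2}}}{\sqrt\pi\,z^{1/4}},\qquad
 -\frac{\Ai'(z)}{\Ai(z)}\sim\frac{\Bi'(z)}{\Bi(z)}\sim\sqrt z .
\end{equation}

For $\mu\ge0$, the three-dimensional Bessel process with drift $\mu$ solves
\[
 \mathrm dR^\mu_s=\mu\coth(\mu R^\mu_s)\dd s+\mathrm d\beta_s,\qquad R^\mu_0=0 .
\]
Here $\beta$ is a Brownian motion, and the drift is $1/R^0_s$ for $\mu=0$. The process is positive
for $s>0$ and tends to infinity. The function $\mu\coth(\mu z)$ decreases in $z$, and its
derivative in $\mu$ lies in $[0,1]$. Pathwise uniqueness and comparison therefore give the first
property below. The other two are due to Williams~\cite{Wil}, see also~\cite{RP}.
\begin{itemize}
\item[(B1)] If all the $R^\mu$ are driven by the same $\beta$, then
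$0\le R^{\mu'}_s-R^\mu_s\le(\mu'-\mu)s$ whenever $\mu\le\mu'$.
\item[(B2)] Let $X$ be a Brownian motion with drift $-\mu\le0$ started at $h>0$, and let $T_0$ be
its first zero. Then $(X_{T_0-s})_{s\le T_0}$ has the law of $R^\mu$ run until its last passage
at~$h$.
\item[(B3)] Let $X$ be a Brownian motion with drift $\mu>0$ started at $0$. Then $-\min X$ is
exponential with mean $1/(2\mu)$. Given $\min X=-h$, the path before the minimum is a Brownian
motion with drift $-\mu$, run until it hits $-h$. The path after the minimum, raised by $h$, is an
independent copy of $R^\mu$.
\end{itemize}

\end{document}
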